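\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\DD}{\mathcal D}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\hk}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newenvironment{proof}{\par\medskip\noindent{\em Proof:}}{\hfill$\Box$\par\medskip}
\newcommand{\Remark}{\par\medskip\noindent{\em Remark}. }

\begin{document}
\begin{center}
\Large\bf Convergent eigenmode expansions for damped wave equations
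\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent
{\bf Abstract}: We prove that on an arbitrary compact manifold, for almost every
damping coefficient of finite smoothness, the eigenfrequencies of the damped wave
equation are simple and the spectral projections are polynomially bounded. Every
sufficiently regular solution is then the absolutely convergent sum of all its
eigenmodes. Nothing is assumed about the geodesic flow, geometric control may
fail, and the terms need not be grouped. On the flat torus, such bounds fail for
every nonconstant $C^\infty$ damping. On analytic surfaces with ergodic geodesic
flow, we show that the grouped expansion converges for every analytic damping and
all analytic data.

\section{Introduction and statement of results}

This paper is concerned with the question of whether a damped wave is the sum of
its eigenmodes. We first fix the notation.

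Let $M$ be a smooth compact connected Riemannian manifold without boundary, of
dimension $n\ge2$, and let $0\le a\in L^\infty(M)$, $a\neq0$. With
$D_t=\partial_t/i$, the solutions of
\begin{equation}\label{dwe}
(-D_t^2-\Delta+2ia(x)D_t)u=0
\end{equation}
are given by $(u,D_tu)=e^{it\A}f$, where $f\in\HH=H^1\times L^2$ and
\[
\A=\begin{pmatrix}0&1\\-\Delta&2ia\end{pmatrix},\qquad D(\A)=H^2\times H^1 .
\]
The spectrum of $\A$ is discrete and lies in the band
$0\le\Im\tau\le2\norm a_\infty$. Its points are called eigenfrequencies, and we
write $\Pi_\tau$ for the corresponding spectral projections. When the
eigenfrequencies are simple, separation of the time variable suggests that
\begin{equation}\label{exp}
e^{it\A}f=\sum_{\tau\in\Spec(\A)}e^{it\tau}\,\Pi_\tau f .
\end{equation}
Since $\A$ is not normal, the norms $\norm{\Pi_\tau}$ can be very large, and
(\ref{exp}) is in general only formal.

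In dimension one the generalized eigenvectors form a Riesz basis under mild
hypotheses, see~\cite{CZ} and~\cite{Markus}. For $n\ge2$ they still span a dense
subspace. However, the general theory~\cite{Markus} bounds the resolvent on
contours crossing the band only by $\exp(C|\tau|^{n-1})$, and this leads to
summability in the sense of Abel and Lidskii rather than to convergence.
Hitrik~\cite{Hitrik} showed that under the geometric control condition the
finitely many modes closest to the real axis give the long time asymptotics. For
related results without geometric control, in negative curvature, see
Schenck~\cite{Schenck} and Dyatlov, Jin and Nonnenmacher~\cite{DJN}. An expansion
involving the whole band was obtained in~\cite[Theorem 1.4]{Hitrik} for Zoll
manifolds, where the eigenfrequencies fall into separated clusters and the sum is
taken cluster by cluster. Apart from this case and from problems with separation
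of variables, we know of no published convergence theorem for (\ref{exp}) with
$n\geq 2$.

Our main result is that (\ref{exp}) holds term by term on every manifold, for
almost every damping. Fix $0\le a_0\in L^\infty(M)$, $a_0\ne0$. We impose the
following interior ball condition: there is $c_0\in(0,1]$ such that for almost
every $x\in M$ and every $r\in(0,1]$ one can find $y\in M$ with
\begin{equation}\label{ball}
\dist(x,y)\le r,\qquad a_0\ge c_0\,a_0(x)\ \text{ a.e. in } B(y,c_0r).
\end{equation}
This holds for positive continuous functions, for characteristic functions of
Lipschitz domains, and for the usual bump functions, comparable to
$\exp(-1/\dist(x,M\setminus\Omega))$ with $\Omega$ a smooth domain. It is
preserved by finite sums. In particular, the damping region may be an arbitrarily
small ball.

Let $e_1,e_2,\ldots$ be a real orthonormal basis of eigenfunctions of $-\Delta$,
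ordered by their eigenvalues. Let $\delta_k>0$ satisfy
$\sum\delta_k\norm{e_k}_\infty\le1/2$, and put $\delta(x)=\min_{k\le x}\delta_k$.
We consider
\begin{equation}\label{rand}
a=a_\omega=a_0\Big(1+\sum_{k=1}^\infty\delta_k\,\omega_k\,e_k\Big),
\end{equation}
where the $\omega_k$ are independent and uniformly distributed in $[-1,1]$. Thus
$a_\omega$ is real and $a_0/2\le a_\omega\le3a_0/2$. If $a_0\in C^r$ and
$\delta_k=\eps k^{-s}$ with $s$ large, then $a_\omega$ is within
$\mathcal O(\eps)$ of $a_0$ in $C^r$.

\begin{theo}\label{T1}
There is $N=N(M,a_0)$ such that, for almost every $\omega$, all eigenfrequencies
are algebraically simple, and all but finitely many of them satisfy
\begin{equation}\label{main}
\norm{\Pi_\tau}_{\mathcal L(\HH,\HH)}\le\frac{|\tau|^N}{\delta(|\tau|^N)} .
\end{equation}
\end{theo}

\begin{theo}\label{T2}
Assume that $\delta_k\ge\eps k^{-s}$ for some $\eps,s>0$. There is an integer
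$m=m(M,a_0,s)$ such that the following holds for almost every $\omega$, with a
constant $C=C(\omega)$.
\begin{enumerate}
\item For $f\in D(\A^m)$ we have
$\sum_\tau\norm{\Pi_\tau f}\le C\norm{(\A+i)^mf}$, and {\rm(\ref{exp})} holds
with absolute convergence in $\HH$, uniformly for $t\ge0$. In particular, for all
$\beta,t\ge0$,
\[
\Big\|e^{it\A}f-\sum_{\Im\tau<\beta}e^{it\tau}\Pi_\tau f\Big\|
\le Ce^{-\beta t}\norm{(\A+i)^mf}.
\]
\item We have $e^{it\A}=\sum_\tau e^{it\tau}\Pi_\tau$ as distributions in
$t\in\R$ with values in $\mathcal L(\HH,\HH)$. After integration against a test
function, the series converges absolutely in operator norm.
\item For $z\notin\Spec(\A)$,
$\ \norm{(z-\A)^{-1}}\le C\hk z^m\big(1+\dist(z,\Spec(\A))^{-1}\big)$.
\end{enumerate}
\end{theo}

\Remark These theorems cover in particular the situation of~\cite[Theorem
1.3]{Hitrik}, where an undamped elliptic geodesic produces eigenfrequencies with
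$\Im\tau=\mathcal O(|\tau|^{-\infty})$. We have not tried to optimize $N$ and
$m$. When $a$ has finite smoothness, the dense subspace $D(\A^m)$ depends on $a$.
It contains all smooth data supported away from the support of $a_0$.

\Remark If $a_0\in C^\infty$ and $\delta_k=\eps\exp(-(\log k)^2)$, then
$a_\omega\in C^\infty$, and (\ref{main}) gives
$\norm{\Pi_\tau}\le\exp(C(\log|\tau|)^2)$. As shown in Section 4, (\ref{exp})
then converges absolutely for all Gevrey vectors of $\A$, that is, whenever
$\norm{\A^jf}\le C^{j+1}(j!)^\sigma$ for some $C,\sigma$ and all $j$.

\medskip
The next result shows that exceptional dampings do occur, and that a polynomial
bound cannot be expected in the $C^\infty$ category.

\begin{theo}\label{T3}
Let $M=\R^n/2\pi\Z^n$ and let $0\leq a\in C^\infty(M)$ be nonconstant. Then there
is no $N$ such that all but finitely many eigenfrequencies are semisimple with
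$\norm{\Pi_\tau}\le|\tau|^N$.
\end{theo}

Our last theorem concerns individual dampings. Let $\varphi^t$ be the geodesic
flow on $S^*M$, let $\bar a$ be the mean value of $a$, and assume that
\begin{equation}\label{erg}
\hk a_T:=\frac1T\int_0^Ta\circ\varphi^t\,dt\longrightarrow\bar a
\quad\text{a.e. on }S^*M,\qquad T\to\infty .
\end{equation}
This holds for every $a$ on flat tori, and also when the flow is ergodic, for
instance in negative curvature.

\begin{theo}\label{T4}
Let $0\leq a\in C^\infty(M)$ satisfy {\rm(\ref{erg})}. Then there are numbers
$r_K\in[K,K+1]$, $K=1,2,\ldots$, such that
\begin{equation}\label{subexp}
\sup_{|\Re z|=r_K}\norm{(z-\A)^{-1}}\le\exp\big(o(K^{n-1})\big),\qquad K\to\infty .
\end{equation}
If $n=2$ and the metric and $a$ are real analytic, then for all real analytic $f$,
\[
e^{it\A}f=\lim_{K\to\infty}\sum_{|\Re\tau|<r_{2K}}e^{it\A}\Pi_\tau f
\]
in $C^\infty\times C^\infty$, uniformly for $t\ge0$.
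\end{theo}

Let us describe the proof of Theorem \ref{T1}. The stationary damped wave
operator is equal to its transpose. As a consequence, an eigenfrequency with a
large spectral projection must move quickly when one of the $\omega_k$ is varied.
On the other hand, we prove a deterministic polynomial bound on the distance that
eigenfrequencies can travel when $a$ runs through a segment. Hence they are slow
for most values of the parameter. To reach the eigenfrequencies that are
exponentially close to the real axis, both statements are proved for the
hyperbolic metric of the upper half-plane.

The regularizing effect of random perturbations is well known in other settings.
Hager and Sj\"ostrand~\cite{HS} and Sj\"ostrand~\cite{Sj2} used it to prove Weyl
laws, and~\cite{Sj2} already exploits symmetry under transposition to treat
multiplicative perturbations. For matrices, polynomial bounds on spectral
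projections were proved in~\cite{BKMS} for complex perturbations and
in~\cite{BGKS},~\cite{JSS} for real ones. Those works perturb all the entries
independently and estimate the area of the pseudospectrum, whereas here only one
real function, supported in a given set, is at our disposal. Counting
oscillations by polynomial approximation, as in Proposition \ref{length}, is an
idea of Yomdin~\cite{Yomdin}, see also~\cite{BPPPSS}. Our argument for simplicity
is close to that of Klopp and Zworski~\cite{KZ}. Theorem \ref{T3} uses a variant
of the quasimodes of Davies~\cite{Davies}, and Theorem \ref{T4} builds on the
averaging and finite rank methods of~\cite{Markus} and~\cite{Sj1}.

\medskip
The paper is organized as follows. Section 2 contains some facts about $\A$ and
an estimate for zeros of holomorphic functions depending on a parameter. Theorem
\ref{T1} is proved in Section 3, Theorems \ref{T2} and \ref{T3} in Section 4, and
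Theorem \ref{T4} in Section 5.

\section{Preliminaries}

Put $P(\tau)=-\Delta+2i\tau a-\tau^2$ and $R(\tau)=P(\tau)^{-1}$. The
eigenfrequencies are the poles of $R$, and
\begin{equation}\label{matrix}
(\tau-\A)^{-1}=\begin{pmatrix}R(\tau)(2ia-\tau)&-R(\tau)\\
\tau R(\tau)(2ia-\tau)-1&-\tau R(\tau)\end{pmatrix}.
\end{equation}
We write $(u,v)=\int_Muv\,dx$, without complex conjugation. Then
$(R(\tau)u,v)=(u,R(\tau)v)$. Unmarked norms of scalar functions are taken in
$L^2$. When $\Im\tau<0$, we have
\[
\Im\big(\bar\tau\,(P(\tau)u,\bar u)\big)\ge
2|\tau|^2\norm{a^{1/2}u}^2+|\tau|^2|\Im\tau|\,\norm u^2 ,
\]
and therefore
\begin{equation}\label{lower}
\norm{R(\tau)}\le\frac1{|\tau|\,|\Im\tau|},\qquad
\norm{a^{1/2}R(\tau)}^2=\norm{R(\tau)a^{1/2}}^2\le\frac{\norm{R(\tau)}}{2|\tau|}.
\end{equation}
The energy is nonincreasing, and $e^{it\A}$ is uniformly bounded for $t\ge0$,
see~\cite[Section 2]{Hitrik}.

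Let $\Lambda=(1-\Delta)^{1/2}$. The unitary map
$(f_0,f_1)\mapsto2^{-1/2}(f_1+\Lambda f_0,f_1-\Lambda f_0)$ transforms $\A$ into
an operator on $L^2\times L^2$ of the form
\begin{equation}\label{B}
B=\DD+ia\begin{pmatrix}1&1\\1&1\end{pmatrix}+\text{compact},\qquad
\DD=\diag(\Lambda,-\Lambda).
\end{equation}
In particular $e^{it\A}$ is a group. Since $\DD^{-1}$ belongs to the Schatten
class $\mathcal C_{n+1}$, Weyl's inequality gives
\begin{equation}\label{count}
\sum_{\tau\in\Spec(\A)}\hk\tau^{-n-1}<\infty .
\end{equation}
By the theorem of Keldysh~\cite[Chapter V]{GK}, the generalized eigenvectors of
$\A^*$ span a dense subspace. Equivalently,
\begin{equation}\label{total}
\Pi_\tau f=0\ \text{ for all }\tau\quad\Longrightarrow\quad f=0 .
\end{equation}

Next, write $P(\tau)=(1+Q)(1-\Delta)$, where
$Q=(2i\tau a-\tau^2-1)(1-\Delta)^{-1}$. The norm $\norm Q_n$ of $Q$ in
$\mathcal C_n$ is $\mathcal O(\hk\tau^2)$. The regularized determinant
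$F(\tau,a)=\det_n(1+Q)$, see~\cite[Chapter 9]{Simon}, is holomorphic in
$\tau\in\C$ and $a\in L^\infty(M;\C)$. It vanishes exactly when $P(\tau)$ is not
invertible. For $a$ in a bounded set,
\begin{equation}\label{det}
-C\hk\tau^{2n}\log\big(2+\hk\tau^2\norm{R(\tau)}\big)\le\log|F(\tau,a)|\le C\hk\tau^{2n}.
\end{equation}
Indeed, $F$ is the product of the factors $(1+\mu)\exp\sum_{l=1}^{n-1}(-\mu)^l/l$
over the eigenvalues $\mu$ of $Q$. The logarithm of the modulus of such a factor
is at most $C|\mu|^n$ and at least $-C|\mu|^n\log(2+\norm{(1+Q)^{-1}})$. It remains
to use $\sum|\mu|^n\le\norm Q_n^n$ and $(1+Q)^{-1}=1-(2i\tau a-\tau^2-1)R(\tau)$.

\medskip
We now turn to zeros of holomorphic functions. Let $G(z,t)$ be entire on $\C^2$,
and assume that for some $L\ge2$,
\begin{equation}\label{G}
|G(z,t)|\le e^L\ \text{ for }|z|,|t|\le100,\qquad
|G(0,t)|\ge e^{-L}\ \text{ for }t\in[-1,1].
\end{equation}
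By the Weierstrass preparation theorem, for all but finitely many $t_0\in[-1,1]$
the zero set of $G$ is, near each of its points $(z_0,t_0)$ with $|z_0|\le1$, the
graph of a holomorphic function $z(t)$. Let $V(t_0)$ be the largest of the
numbers $|z'(t_0)|$. Here and below, a maximum over the empty set is $0$.

\begin{prop}\label{length}
There is an absolute constant $C$ such that $\int_{-1}^1V(t)\,dt\le L^C$.
\end{prop}

\begin{proof}
We first approximate the zeros by those of polynomials. Let $t\in[-1,1]$ and let
$z_1,\ldots,z_J$ be the zeros of $G(\cdot,t)$ in $|z|\le40$, repeated according
to multiplicity. By Jensen's formula, $J\le C_1L$. The function
$G(z,t)/\prod(z-z_j)$ is bounded by $e^L$ in $|z|\le100$, has no zeros in
$|z|\le40$, and has modulus at least $e^{-CL}$ at $0$. Harnack's inequality gives
\[
|G(z,t)|\ge e^{-CL}\prod_{j=1}^J|z-z_j|,\qquad|z|\le10 .
\]
For an integer $\nu\ge1$, let $U$ be the union of the discs of radius
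$2^{-\nu}/(2C_1L)$ centered at the $z_j$. The components of $U$ have diameter at
most $2^{-\nu}$, and $|G(z,t)|\ge\exp(-CL^2\nu)$ for $|z|\le10$, $z\notin U$. Let
$G_\nu(z,t)$ be the Taylor polynomial of $G$ at the origin, of degree
$d_\nu=\lceil C_2L^2\nu\rceil$. For $|z|\le10$ we have
$|G-G_\nu|\le Ce^L2^{-d_\nu}$, which is less than $|G|$ off $U$ if $C_2$ is large.
Thus $G_\nu(\cdot,t)\not\equiv0$, and its zeros in $|z|\le5$ lie in $U$. By
Rouch\'e's theorem, $G(\cdot,t)$ and $G_\nu(\cdot,t)$ have equally many zeros in
each component of $U$ that meets $|z|\le5$.

Fix $\zeta\in\{0,1,i\}$ and put $h(z)=h_\zeta(z)=\max(0,9-|z-\zeta|^2)$. This
function is supported in $|z|\le4$ and has Lipschitz constant $6$. Let
$y_1(t)\ge y_2(t)\ge\ldots$ be the values of $h$ at the zeros of $G(\cdot,t)$,
counted with multiplicity and completed by zeros. Define $y_j^\nu(t)$ in the same
way from $G_\nu$, where $G_0=1$. These functions are continuous on $[-1,1]$ by
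Hurwitz's theorem, and the matching of zeros just obtained shows that
\begin{equation}\label{close}
|y_j(t)-y_j^\nu(t)|\le9\cdot2^{-\nu},\qquad \nu\ge0 .
\end{equation}

We estimate the total variation of $v=y_j^\nu-y_j^{\nu-1}$. Let $Y_\nu(t)$ be the
finite set consisting of $0$ and the numbers $9-|z-\zeta|^2$ with $G_\nu(z,t)=0$.
The graph of $v$ lies in
\[
\Gamma=\{(t,p-p');\ |t|\le1,\ p\in Y_\nu(t),\ p'\in Y_{\nu-1}(t)\}.
\]
This set is semialgebraic and has finite fibers over $t$, so its dimension is at
most one. Hence $\Gamma_c=\{t;\ (t,c)\in\Gamma\}$ is finite for all but finitely
many $c$. Distinguishing whether or not $p$ and $p'$ are taken to be $0$, we see
that $\Gamma_c$ is the projection of a union of four subsets of
$[-1,1]\times\C^2$, each defined by at most five real polynomial equations of
degree at most $d_\nu$. By Milnor's theorem~\cite{Milnor}, such a set has at most
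$Cd_\nu^C$ connected components. If $\Gamma_c$ is finite, each component projects
to a point, so that $\#\Gamma_c\le Cd_\nu^C$. The Banach indicatrix formula and
(\ref{close}) now give
\[
\operatorname{Var}v=\int\#\{t;\ v(t)=c\}\,dc\le C2^{-\nu}(L^2\nu)^C .
\]
Summing over $\nu$, we get $\operatorname{Var}y_j\le L^C$. Since $y_j=0$ for
$j>C_1L$, it follows that
\begin{equation}\label{var}
\int_{-1}^1\sum_j|y_j'(t)|\,dt\le L^C .
\end{equation}

Finally, let $z(t)$ be a local branch of zeros. At each $t$, the value $h(z(t))$
is one of the $y_j(t)$. Two almost everywhere differentiable functions have the
same derivative almost everywhere on the set where they agree. Hence
$|(h\circ z)'|\le\sum_j|y_j'|$ almost everywhere on $\{|z(t)|\le1\}$. Near the
closed unit disc, $h_1-h_0=2\Re z-1$ and $h_i-h_0=2\Im z-1$, so that
$|z'|\le\sum_\zeta|(h_\zeta\circ z)'|$. Adding the three estimates (\ref{var})
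completes the proof.
\end{proof}

\section{Proof of Theorem \ref{T1}}

In this section the positive constants $c,C,N_1,N_2$ depend only on $M$ and $a_0$,
and $K$ is a sufficiently large number. We call $a$ admissible if it is real and
$a_0/2\le a\le3a_0/2$. The first step is to show that the square of an
eigenfunction is detected by one of the first $K^{N_1}$ directions in
(\ref{rand}).

\begin{prop}\label{square}
There is $N_1$ with the following property. If $a$ is admissible, $P(\tau)u=0$,
$\norm u=1$ and $K\le\Re\tau\le2K$, then
\begin{equation}\label{sq}
\Im\tau\ge e^{-CK},\qquad
\max_{k\le K^{N_1}}\Big|\int_M a_0e_ku^2\,dx\Big|\ge K^{-N_1}\Im\tau .
\end{equation}
\end{prop}

\begin{proof}
The imaginary part of $(P(\tau)u,\bar u)=0$ gives $\Im\tau=\int a|u|^2dx$. The
first inequality is due to Lebeau~\cite{Lebeau}, and we recall why it is uniform
in $a$. By (\ref{ball}), $a_0\ge c$ on some ball $\Omega$. The estimates
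of~\cite{LR} imply
\[
\norm u\le Ce^{C\lambda}\big(\norm{(\Delta+\lambda^2)u}+\norm u_{L^2(\Omega)}\big),
\qquad\lambda\ge1 .
\]
For $\lambda=\Re\tau$ both terms in parentheses are at most $CK(\Im\tau)^{1/2}$,
and the inequality follows.

Let $\mu=\norm{a_0|u|^2}_\infty$, so that $\mu\ge c\Im\tau\geq e^{-CK}$. Choose a
point $x_0$ at which (\ref{ball}) holds, with $a_0(x_0)\le\norm{a_0}_\infty$ and
$a_0(x_0)|u(x_0)|^2\ge\mu/2$. Put $v=u/u(x_0)$. We claim that $v$ is close to $1$
on a ball about $x_0$ of radius at least $K^{-C}$.

We have $|\Delta v|\le CK^2|v|$. By elliptic regularity $\norm u_\infty\le K^C$,
and hence $\norm v_\infty\le e^{CK}$. We use the three-ball inequality, a standard
consequence of the Carleman estimates of~\cite[Section 17.2]{Horm}: for
$r\le1/K$,
\[
\sup_{B(y,2r)}|v|\le C\Big(\sup_{B(y,c_0r)}|v|\Big)^\theta
\Big(\sup_{B(y,4r)}|v|\Big)^{1-\theta}.
\]
Here $C$ and $\theta\in(0,1)$ do not depend on $r$ and $K$, since the potential
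is bounded after rescaling the balls to unit size. Take $y$ from (\ref{ball}) with
$x=x_0$. On $B(y,c_0r)$ we have $|u|^2\le\mu/(c_0a_0(x_0))$, and so
$|v|^2\le2/c_0$. Consequently $\Phi(r)=\log\sup_{B(x_0,r)}|v|$ satisfies
\[
0\le\Phi\le CK,\qquad\Phi(r)\le C+(1-\theta)\Phi(5r)\quad\text{for } r\le1/K .
\]
Iterating $\mathcal O(\log K)$ times, we find $r_1\in[K^{-C},K^{-1}]$ with
$\Phi(r_1)\le C$. The interior gradient estimate gives $|\nabla v|\le C/r_1$ on
$B(x_0,r_1/2)$. Since $v(x_0)=1$, we obtain $\Re v^2\ge1/2$ on $B(x_0,3\rho)$,
where $\rho=cr_1$.

Let $0\le W\le1$ be supported in $B(x_0,3\rho)$ and equal to $1$ on
$B(x_0,2\rho)$, with derivatives of order $j$ of size $\mathcal O(\rho^{-j})$.
Using (\ref{ball}) with $r=\rho$, we get
\[
\Big|\int a_0Wu^2\,dx\Big|\ge\frac{|u(x_0)|^2}2\int a_0W\,dx\ge c\rho^n\mu .
\]
By the Sobolev embedding theorem and Weyl's law,
$\norm{W-\sum_{k\le J}(W,e_k)e_k}_\infty\le C\rho^{-C}/J$. Since
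$\int a_0|u|^2dx\le C\mu$, we may replace $W$ by this partial sum, with $J=K^C$,
and lose at most half of the lower bound. As $|(W,e_k)|\le C$, the second
inequality in (\ref{sq}) follows.
\end{proof}

Consider now a segment $a(t)=a+tb$, where $a(t)$ is admissible for $t\in[-1,1]$.
Notice that $|b|\le a_0/2\le a(t)$. We write $P(\tau,t)$, $R(\tau,t)$ and
$F(\tau,t)$ for the corresponding objects, also for complex $t$. We call
$t_0\in[-1,1]$ {\em regular} if, near every zero $(\tau_0,t_0)$ of $F$, the zero
set is the graph of a holomorphic function $\tau(t)$, and
\begin{equation}\label{reg}
R(\tau,t)=\frac{S(\tau,t)}{(\tau-\tau(t))^{p}},\qquad p\ge1,
\end{equation}
with $S$ holomorphic and $S(\tau_0,t_0)\ne0$.

All but countably many $t_0$ are regular. Indeed, $F(-i,t)\ne0$ for $t\in[-1,1]$,
so the zero set over $[-1,1]$ is locally a graph outside a discrete set. Near a
point of such a graph, analytic Fredholm theory gives a least $p$ for which
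$(\tau-\tau(t))^pR$ is holomorphic. Then $S(\tau(t),t)$ is not identically zero,
so its zeros are isolated.

The main step is the following bound for the hyperbolic speed of the
eigenfrequencies.

\begin{prop}\label{hyp}
There is $N_2$ such that, for every segment of admissible dampings,
\[
\int_{-1}^1\max_{K\le\Re\tau(t)\le2K}\frac{|\tau'(t)|}{\Im\tau(t)}\,dt\le K^{N_2}.
\]
Here the maximum is taken over the eigenfrequencies of $a(t)$, for regular $t$.
\end{prop}

\begin{proof}
By (\ref{sq}), the eigenfrequencies in question lie in the squares
\[
I(x,s)=[x,x+s]+i[s,2s],\qquad x\in s\Z\cap[K/2,3K],
\]
where $s$ runs over the $\mathcal O(K)$ powers of $2$ in $[e^{-CK},C]$. Given such
a square, put $\zeta=x-is$ and $G(z,t)=F(\zeta+4sz,t)$. The square corresponds to
a subset of $|z|\le1$. By (\ref{lower}) and (\ref{det}), $G$ satisfies (\ref{G})
with $L=CK^{2n+1}$. Proposition \ref{length} shows that the square contributes at
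most $K^C$ to the integral.

It remains to prove that for each $s$, at most $K^C$ of the squares contain an
eigenfrequency for some $t\in[-1,1]$. This is clear if $s\ge K^{-2}$, so let
$s<K^{-2}$. Suppose that $\tau\in I(x,s)$, $P(\tau,t)u=0$ and $\norm u=1$. Then
$\norm{P(\zeta,t)u}\le CKs$, and so $\norm{R(\zeta,t)}\ge c/(Ks)$. We transfer
this information to $t=0$. The identity
\[
R(\zeta,t)-R(\zeta,0)=-2i\zeta t\,R(\zeta,t)\,b\,R(\zeta,0),
\]
together with $|b|\le a(t)^{1/2}a(0)^{1/2}$ and (\ref{lower}), gives
\[
\norm{R(\zeta,t)}\le\norm{R(\zeta,0)}+\norm{R(\zeta,t)}^{1/2}\norm{R(\zeta,0)}^{1/2}.
\]
Hence $\norm{R(\zeta,t)}\le3\norm{R(\zeta,0)}$. Writing $R(\zeta)=R(\zeta,0)$, we
conclude that $\norm{R(\zeta)}\ge c/(Ks)\ge2$.

Let $J=\lceil K^{2n}\rceil$. On the orthogonal complement of $e_1,\ldots,e_J$,
the norm of $(1-\Delta)^{-1}$ is $\mathcal O(K^{-4})$. Since
\[
R(\zeta)=\big(1-R(\zeta)(2i\zeta a-\zeta^2-1)\big)(1-\Delta)^{-1},
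\]
the restriction of $R(\zeta)$ to this complement has norm at most
$\norm{R(\zeta)}/2$. Therefore
\begin{equation}\label{visit}
\sum_{l\le J}\norm{\zeta R(\zeta)e_l}^2\ge cs^{-2}.
\end{equation}

On the other hand, by (\ref{matrix}), for $\Im\tau<0$ the function
$\tau R(\tau)e_l$ is, up to a factor of modulus one, the Fourier--Laplace
transform of $D_tw$, where $w$ solves (\ref{dwe}) with data $(0,e_l)$. Since
$\norm{D_tw}\le1$ for positive times, Plancherel's formula gives
\[
\int_\R\norm{(\xi-i\sigma)R(\xi-i\sigma)e_l}^2\,d\xi\le\pi/\sigma,\qquad\sigma>0 .
\]
We integrate over $s/2\le\sigma\le3s/2$ and apply the sub-mean value inequality on
the disjoint discs of radius $s/2$ centered at the points $\zeta\in s\Z-is$. This
gives
\[
\sum_{\zeta\in s\Z-is}\ \sum_{l\le J}\norm{\zeta R(\zeta)e_l}^2\le CJs^{-2}.
\]
So (\ref{visit}) holds for at most $CJ$ values of $x$, as required.
\end{proof}

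We can now prove Theorem \ref{T1}. Fixing all coordinates of $\omega$ except
$t=\omega_k$, we obtain a segment of admissible dampings with $b=\delta_ka_0e_k$.
By Fubini's theorem, for almost every $\omega$ the value $\omega_k$ is regular for
every $k$. We then write $\partial_k\tau$ for the corresponding derivative of an
eigenfrequency $\tau$. By Proposition \ref{hyp} and Markov's inequality, the
estimate
\begin{equation}\label{slow}
|\partial_k\tau|\le K^{N_1+N_2+2}\Im\tau\qquad
\text{for all } k\le K^{N_1},\ K\le\Re\tau\le2K,
\end{equation}
fails with probability at most $K^{-2}$. By the Borel--Cantelli lemma, almost
surely it holds for all large integers $K$. Fix an $\omega$ with these properties.

Let $\tau_0\ne0$ be an eigenfrequency, let $p$ be the order of the pole of $R$ at
$\tau_0$, and let $S\ne0$ be the leading Laurent coefficient. Then $S$ equals its
transpose, and its range lies in $\ker P(\tau_0)$. We note that
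\begin{equation}\label{ucp}
\int a_0e_k(Sg)^2\,dx=0\ \text{ for all }k\quad\Longrightarrow\quad Sg=0 .
\end{equation}
Indeed, the hypothesis gives $a_0Sg=0$. Then $Sg$ solves
$(\Delta+\tau_0^2)Sg=0$ and vanishes on a ball, so it vanishes identically.

Insert (\ref{reg}) into the identity $\partial_tR=-2i\tau RbR$, and take
$t=\omega_k$. The left hand side has a pole of order at most $p+1$ at $\tau_0$,
and its coefficient of $(\tau-\tau_0)^{-p-1}$ is $p(\partial_k\tau_0)S$. On the
right, the coefficient of $(\tau-\tau_0)^{-2p}$ is $-2i\tau_0SbS$. If $p\ge2$, it
follows that $Sa_0e_kS=0$ for all $k$, contradicting (\ref{ucp}). Thus $p=1$, and
\begin{equation}\label{hf}
(\partial_k\tau_0)\,(Sg,g)=-2i\tau_0\,\delta_k\int a_0e_k(Sg)^2\,dx,\qquad g\in L^2 .
\end{equation}
By (\ref{ucp}) and (\ref{hf}), the quadratic form $(Sg,g)$ vanishes only on
$\ker S$. Every quadratic form on $\C^2$ has a nontrivial zero, so $\rank S=1$.
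Now (\ref{matrix}) gives
\begin{equation}\label{proj}
\Pi_{\tau_0}(f_0,f_1)=(w,\tau_0w),\qquad w=S\big((2ia-\tau_0)f_0-f_1\big).
\end{equation}
This projection has rank one, so $\tau_0$ is simple. The eigenfrequency $0$ is
also simple, since $\ker\A$ is spanned by $(1,0)$ and $\A f=(1,0)$ would imply
$\int a\,dx=0$.

Let $\Re\tau_0$ be large and let $K$ be its integer part. Choose $g$ with
$\norm g=1$ and $\norm{Sg}=\norm S$, and put $u=Sg/\norm S$. Take
$k\le K^{N_1}$ realizing the maximum in (\ref{sq}). Then (\ref{hf}) and
(\ref{slow}) give
\[
2|\tau_0|\,\delta_k\norm S^2K^{-N_1}\Im\tau_0\le|\partial_k\tau_0|\,\norm S
\le K^{N_1+N_2+2}\norm S\Im\tau_0 .
\]
The factor $\Im\tau_0>0$ cancels, and we get
$\norm S\le K^{2N_1+N_2+2}/\delta(K^{N_1})$. Since
$\norm w_{H^1}\le CK\norm w$ for $w\in\ker P(\tau_0)$, formula (\ref{proj}) gives
$\norm{\Pi_{\tau_0}}\le CK^2\norm S$. This proves (\ref{main}) for large positive
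$\Re\tau$. The antilinear isometry $(f_0,f_1)\mapsto(\bar f_0,-\bar f_1)$
anticommutes with $\A$, so $\norm{\Pi_{-\bar\tau}}=\norm{\Pi_\tau}$. The proof of
Theorem \ref{T1} is complete.

\section{Proofs of Theorems \ref{T2} and \ref{T3}}

Under the assumption of Theorem \ref{T2}, it follows from (\ref{main}) and
(\ref{count}) that almost surely $\sum_\tau\hk\tau^{-m}\norm{\Pi_\tau}<\infty$,
for an integer $m$ depending only on $N$, $s$ and $n$. If $f\in D(\A^m)$, then
$\Pi_\tau f=(\tau+i)^{-m}\Pi_\tau(\A+i)^mf$. Hence
$\sum\norm{\Pi_\tau f}\le C\norm{(\A+i)^mf}$, and $\sum\Pi_\tau f=f$ by
(\ref{total}). Applying $e^{it\A}$ and recalling that $\Im\tau\ge0$, we get the
first assertion.

For $\psi\in C_0^\infty(\R)$, the function $\int\psi(t)e^{it\tau}dt$ decays
rapidly in the band. The series in the second assertion therefore converges
absolutely, and its sum is identified by (\ref{total}). The third assertion
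follows from the identity
\begin{equation}\label{pf}
(z-\A)^{-1}=-\sum_{l=0}^{m-1}(z+i)^l(\A+i)^{-l-1}
+\sum_\tau\Big(\frac{z+i}{\tau+i}\Big)^m\frac{\Pi_\tau}{z-\tau}.
\end{equation}
This proves Theorem \ref{T2}. For a Gevrey vector $f$ we have
\[
\norm{\Pi_\tau f}\le\norm{\Pi_\tau}\inf_j|\tau|^{-j}\norm{\A^jf}
\le C\norm{\Pi_\tau}\exp(-c|\tau|^{1/\sigma}),
\]
and the same argument proves the second remark following that theorem.

\medskip
We turn to Theorem \ref{T3}. If an $N$ as in the statement existed, then
(\ref{pf}) would hold with finitely many terms modified. By (\ref{count}), every
horizontal unit segment at distance about $\lambda\gg1$ from the origin contains
a point $\tau$ with $\dist(\tau,\Spec(\A))\ge\lambda^{-C}$. At this point we would
have $\norm{R(\tau)}\le\lambda^{C}$. We shall contradict this by constructing
quasimodes along such segments.

Choose $\xi\in\Z^n\setminus0$ with $\hat a(\xi)\ne0$, and a primitive vector
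$e\in\Z^n$ orthogonal to $\xi$. The average $b$ of $a$ over the closed geodesics
of direction $e$ is nonconstant. Near a geodesic on which $\nabla b\ne0$, we take
Euclidean coordinates $s\in\R/\ell\Z$, where $\ell=2\pi|e|$, and
$y=(y_1,y')\in\R^{n-1}$. We arrange that $\nabla b(0)=(-\beta,0)$ with $\beta>0$.
Let
\[
0<\lambda\in\frac{2\pi}\ell\Z,\qquad h=(2\lambda)^{-1/2},\qquad
z=\kappa^2+ib(0),\quad\kappa\in[1,2].
\]
Then $e^{-i\lambda s}P(\lambda+z)e^{i\lambda s}=2\lambda\mathcal P$, where
\[
\mathcal P=D_s+ia-z+h^2(-\Delta_y+D_s^2+2iza-z^2).
\]
In formal power series at $y=0$, we solve the noncharacteristic problem
\[
(\nabla\phi)^2+ib(y)=z,\qquad\phi(0,y')=i|y'|^2/2,\qquad\partial_{y_1}\phi(0)=\kappa .
\]
The solution is
$\phi=\kappa y_1+i\beta y_1^2/(4\kappa)+i|y'|^2/2+\mathcal O(|y|^3)$, so that its
truncations satisfy $\Im\phi\ge c|y|^2$ near $0$. The function
$E(s,y)=\exp\int_0^s(a(s',y)-b(y))\,ds'$ is periodic in $s$, and
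\[
E^{-1}e^{-i\phi/h}\,\mathcal P\,e^{i\phi/h}E
=D_s-ih\big(2\nabla\phi\cdot\nabla_y+\mu(s,y)\big)+h^2\mathcal P_2 ,
\]
with a function $\mu$ and a differential operator $\mathcal P_2$ independent of
$h$. This operator annihilates $\sum_{j\geq0} h^jc_j(s,y)$ provided that
\begin{equation}\label{transp}
D_sc_j=i(2\nabla\phi\cdot\nabla_y+\mu)c_{j-1}-\mathcal P_2c_{j-2},\qquad c_{-1}=c_{-2}=0 .
\end{equation}
If the right hand side has mean zero in $s$, then (\ref{transp}) determines a
periodic $c_j$ up to a function $\gamma_j(y)$. The mean zero condition at the next
step reads $2\nabla\phi\cdot\nabla\gamma_j+\bar\mu\gamma_j=g_j$, where $\bar\mu$
is the mean of $\mu$ in $s$ and $g_j$ is already known. Since $\nabla\phi(0)\ne0$,
these equations can be solved in formal power series in $y$, with
$c_0=\gamma_0$ and $\gamma_0(0)=1$.

We truncate all the series at a high order and cut off near $y=0$. The resulting
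function $v$ is concentrated in $|y|\lesssim h^{1/2}$, with Gaussian decay. For
any prescribed $J$ we thus get $\norm{\mathcal Pv}\le C_Jh^J\norm v$, uniformly in
$\kappa$. Hence $\norm{R(\tau)}$ exceeds any fixed power of $\lambda$ on the whole
segment $\lambda+[1,4]+ib(0)$, once $\lambda$ is large. This proves Theorem
\ref{T3}.

\section{Proof of Theorem \ref{T4}}

We begin with an estimate for finite rank perturbations.

\begin{prop}\label{finite}
Let $\Omega\subset\C$ be open and connected, let $z_0\in\Omega$, and let
$\Omega'\subset\Omega$ be compact. Suppose that $B_1=B_0+Y$, where $\rank Y\le r$
and $\norm Y\le C_0$. Suppose also that $\norm{(z-B_0)^{-1}}\le C_0$ on $\Omega$
and $\norm{Y(z_0-B_0)^{-1}}\le1/2$. Then the norm of $\log^+\norm{(z-B_1)^{-1}}$
in $L^2(\Omega')$ is at most $C(r+1)$, where $C$ depends only on $\Omega$,
$\Omega'$, $z_0$ and $C_0$.
\end{prop}

\begin{proof}
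Put $d(z)=\det(1-Y(z-B_0)^{-1})$ and $w=r\log(1+C_0^2)-\log|d|$. Then $w$ is
nonnegative and superharmonic in $\Omega$, and $w(z_0)\le Cr$ because
$|d(z_0)|\ge2^{-r}$. It follows that $\norm w_{L^2(\Omega')}\le Cr$.
By~\cite[Theorem V.5.1]{GK}, $\norm{(z-B_1)^{-1}}\le C_0e^{w(z)}$.
\end{proof}

Let $B$ be as in (\ref{B}), and put
$v_K(z)=K^{1-n}\log^+\norm{(K+z-B)^{-1}}$.

\begin{prop}\label{mean}
Under the assumption {\rm(\ref{erg})}, $v_K\to0$ in
$L^1_{\rm loc}(\{|\Re z|<4\})$ as $K\to\infty$.
\end{prop}

\begin{proof}
Let $E$ be the spectral projection of $\DD$ for the interval $[K-L,K+L]$, where
$L$ is a large constant depending only on $a$. By the sharp Weyl law and its local
version~\cite[Section 29.1]{Horm}, $\rank E=\mathcal O(K^{n-1})$ and
\begin{equation}\label{weyl}
\limsup_{K\to\infty}K^{1-n}\norm{\Op(q)E}_{\rm HS}^2\le C\norm q^2_{L^2(S^*M)} .
\end{equation}
Here $\Op(q)$ is a classical pseudodifferential operator of order $0$ with
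principal symbol $q$. The operator $\DD+2LE$ has no spectrum in $(K-L,K+L)$. If
$L\ge\norm{B-\DD}+5$, we may apply Proposition \ref{finite} with $B_0=B+2LE-K$,
$Y=-2LE$ and $z_0$ far from the real axis. Thus $v_K$ is bounded in
$L^2_{\rm loc}(\{|\Re z|<4\})$. It is therefore enough to prove that $v_K\to0$ in
$L^2_{\rm loc}(\Omega_\pm)$ for each $\eps>0$, where
\[
\Omega_\pm=\{|\Re z|<4,\ \pm(\Im z-\bar a)>\eps\}.
\]

Conjugating $B$ by an invertible operator of the form
\[
1+\frac i2\begin{pmatrix}0&-a\Lambda^{-1}\\a\Lambda^{-1}&0\end{pmatrix}
+\text{smoothing},
\]
we remove the off-diagonal terms in (\ref{B}), modulo compact operators. The
function $g=-\int_0^T(1-t/T)\,a\circ\varphi^t\,dt$ has derivative $a-\hk a_T$
along the flow. A further conjugation by $\diag(e^{\Op(g)},e^{-\Op(g)})$ therefore
shows that $B$ is similar to
\[
B_T=\DD+i\bar a+Z,\qquad Z=i\Op(q_T)+\text{compact},\qquad q_T=\hk a_T-\bar a .
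\]
Up to a compact operator, $Z$ has norm at most $C_1=\norm a_\infty+1$. Take
$L\ge8C_1+4$, and put $R_0(z)=(K+z-\DD-i\bar a)^{-1}$. Then
\[
\norm{R_0(z)}\le|\Im z-\bar a|^{-1},\qquad
\norm{(1-E)R_0(z)}\le(8C_1)^{-1},\qquad z\in\Omega_\pm .
\]
The product of a fixed compact operator with $E$ or with $(1-E)R_0(z)$ tends to
zero in norm as $K\to\infty$, uniformly in $z$. So for $K$ large, depending on $T$,
we have $\norm{ZE}\le C_1+1$ and $\norm{Z(1-E)R_0(z)}\le1/4$.

Using the singular value decomposition, we write $ZE=Z_1+Y$, where
\[
\norm{Z_1}\le\eps/4,\qquad\norm Y\le C_1+1,\qquad
\rank Y\le16\eps^{-2}\norm{ZE}_{\rm HS}^2 .
\]
By a Neumann series, $B_0=B_T-Y-K$ satisfies
$\norm{(z-B_0)^{-1}}\le2|\Im z-\bar a|^{-1}$ on $\Omega_\pm$. Proposition
\ref{finite} thus applies with constants independent of $T$ and $K$. The
conjugations change $v_K$ only by $\mathcal O_T(K^{1-n})$. In view of
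(\ref{weyl}), for compact $\Omega'\subset\Omega_\pm$ we get
\[
\limsup_{K\to\infty}\norm{v_K}_{L^2(\Omega')}\le C(\eps,\Omega')\,\norm{q_T}_{L^2(S^*M)}^2 .
\]
By (\ref{erg}), the right hand side tends to $0$ as $T\to\infty$.
\end{proof}

We now prove (\ref{subexp}). Let $K+z_j$ be the eigenfrequencies with
$|\Re z_j|\le2$, counted with multiplicity. Their number is $\mathcal O(K^{n-1})$,
by the Weyl law with sharp remainder of~\cite{Markus},~\cite{Sj1}. Fix
$\eps\in(0,1)$, and let $z=x+iy$ with $0\le x\le1$ and $|y|\le\norm{B-\DD}+1$. The
function
\[
\zeta\mapsto\log\norm{(K+\zeta-B)^{-1}}+\sum_{|z_j-z|\le\eps}\log\frac{|\zeta-z_j|}{2\eps}
\]
is subharmonic in the disc $|\zeta-z|<\eps$, and there it does not exceed
$K^{n-1}v_K(\zeta)$. The sub-mean value inequality and Proposition \ref{mean} give,
uniformly in $z$,
\[
\log\norm{(K+z-B)^{-1}}\le o(K^{n-1})
+\sum_{|x-\Re z_j|\le\eps}\log\frac{2\eps}{|x-\Re z_j|}.
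\]
The integral of the last sum over $x\in[0,1]$ is at most $C\eps K^{n-1}$, so the
sum obeys this bound for some $x$. We take $r_K=K+x$, and let $\eps$ tend to $0$
sufficiently slowly as $K\to\infty$. For the remaining values of $y$ the resolvent
is bounded by $1$. Together with the symmetry $\tau\mapsto-\bar\tau$, this proves
(\ref{subexp}).

Finally, let $n=2$, and let the metric, $a$ and $f$ be analytic. By the
Cauchy--Kovalevskaya theorem, $e^{it\A}f$ is analytic in $t$ near $0$, so that
$\norm{\A^jf}\le C^{j+1}j!$ for all $j$. Let $\Pi^K$ be the sum of the $\Pi_\tau$
with $r_{2K}<|\Re\tau|<r_{2K+2}$. Let $\gamma_K$ be the boundary of the two
rectangles in which, in addition, $|\Im\tau|<\norm{B-\DD}+1$. For all
$j\ge l\ge0$,
\[
\A^l\Pi^Kf=\frac1{2\pi i}\int_{\gamma_K}z^{l-j}(z-\A)^{-1}\A^jf\,dz .
\]
Taking $j$ to be a small multiple of $K$ and using (\ref{subexp}), we obtain
$\norm{\A^l\Pi^Kf}\le e^{o(K)-cK}$ for each fixed $l$. Hence the sums
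$\sum_{|\Re\tau|<r_{2K}}\Pi_\tau f$ converge in every
$D(\A^l)=H^{l+1}\times H^l$, and their limit is $f$ by (\ref{total}). Since
$e^{it\A}$ is uniformly bounded on these spaces for $t\ge0$, Theorem \ref{T4}
follows.

\end{document}
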